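\documentclass{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{algorithm}[thm]{Algorithm}

\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\mU}{\mathsf{u}}
\newcommand{\mI}{\mathsf{1}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Denominators and positivity for the multispecies ASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

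\begin{abstract}
  The stationary probabilities of the multispecies asymmetric simple
  exclusion process (ASEP) on a ring are rational functions of the
  asymmetry \(q\). We find their poles for all particle counts, and
  their least common denominator for two species. This sharpens the
  denominators of Martin. As a consequence, we show that the process
  has no formula that is both compact and manifestly positive in the
  sense of Williams: once common factors are removed, the stationary
  weights can have negative coefficients. This happens on a ring with
  \(28\) sites, and for every number of species greater than one.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{multispecies asymmetric simple exclusion process} (ASEP) on a
ring is a Markov chain in which particles of species \(1,\dots,N\) and
holes occupy \(L\) cyclically ordered sites. Two neighbors exchange
places at rate \(1\) or \(q\), according to their relative order. For
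two species, the stationary distribution was expressed as a trace of a
matrix product by Derrida, Janowsky, Lebowitz, and Speer \cite{DJLS}.
For any number of species, it was described by \emph{multiline queues}
by Ferrari and Martin \cite{FM} when \(q=0\), and by a matrix product by
Prolhac, Evans, and Mallick \cite{PEM} for general \(q\). Multiline
queues were then extended to general \(q\) by Martin \cite{Martin} and
by Corteel, Mandelshtam, and Williams \cite{CMW22}. The stationary
probabilities are also tied to Macdonald polynomials \cite{CdGW,CMW22}.

Suppose that there are \(k_i\) particles of species \(i\), and let
\(K_j=k_1+\cdots+k_j\). Martin \cite[Theorem~1.3]{Martin} proved that
every stationary probability is a polynomial in \(q\) with nonnegative
integer coefficients divided by
\begin{equation}\label{eq:martin}
  \prod_{j=1}^N\binom{L}{K_j}\prod_{j=2}^N\frac{[K_j]!}{[k_j]!},
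\end{equation}
where \([n]=1+q+\cdots+q^{n-1}\) and \([n]!=[1][2]\cdots[n]\). For two
species there is also a positive formula in terms of cylindric rhombic
tableaux \cite{CMW20}. Martin pointed out that \eqref{eq:martin} need
not be the best denominator \cite[Section~1.2]{Martin}. For three
distinct particles and one hole, a factor \(1+q\) cancels from every
probability, and the reduced numerators, such as \(9+7q+7q^2+q^3\),
still have nonnegative coefficients.

Positivity in lowest terms is the theme of the survey of Williams
\cite{Williams}. There a formula for a stationary distribution is
called \emph{manifestly positive} if its weights are polynomials with
nonnegative coefficients, and \emph{compact} if they have no common
factor. The model example is the ASEP with open boundaries, whose
weights are generating functions for staircase tableaux \cite{CW}. On
the ring, multiline queues give a manifestly positive formula that is
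not compact. This leaves two questions. What is the least common
denominator of the stationary probabilities? Is there a formula that is
both compact and manifestly positive?
\smallskip

In this paper, we answer the second question in the negative. We answer
the first for two species, and up to multiplicities for any number of
species. Let
\[
  \Lambda_{r,m}=\frac{\lcm([r],[r+1],\dots,[r+m])}{[r]}.
\]
With \(k\) particles of species \(1\), \(r\) particles of species \(2\),
and \(\ell\) holes, we show that the least common denominator is
\[
  \binom{L}{k}\binom{L}{\ell}\,\Lambda_{r,\min(k,\ell)}.
\]
For arbitrary particle counts, we show that a primitive \(e\)th root of
unity is a pole of some stationary probability if and only if
\[
  1\le (K_i-K_j)\bmod e\le\min(K_i,L-K_j)
  \qquad\text{for some } 1\le i<j\le N.
\]
The order of such a pole is at most \(\binom N2\), however large the
ring is. In contrast, the multiplicities in \eqref{eq:martin} are
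unbounded already for \(N=2\). We do not determine the exact orders in
general when \(N\ge3\).

These denominators are products of cyclotomic polynomials that need not
combine into \(q\)-integers, and this is what destroys positivity. For
\((k,r,\ell)=(7,14,7)\), the reduced weight of the sorted state is
\[
  3432-3431q+\cdots.
\]
We also obtain counterexamples for every \(N\ge2\), using the
oscillation of the summatory function of the M\"obius function.

The paper is organized as follows. In Section~\ref{sec:prelim}, we fix
notation and recall Martin's construction. In Section~\ref{sec:upper},
we show that each step of this construction creates only simple poles,
which bounds the denominator from above. In Section~\ref{sec:lcd}, we
show that all the poles allowed by this bound occur, by writing a
particle of species \(2\) as a commutator of a particle of species \(1\)
and a hole. Finally, in Section~\ref{sec:negative}, we construct the
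weights with negative coefficients.

\section{Preliminaries}
\label{sec:prelim}

In this section we collect the definitions and the known results that
we need.

\subsection{Cyclotomic polynomials}

We write \(\Phi_e\) for the \(e\)th cyclotomic polynomial in \(q\), and
\(\mu\) for the M\"obius function. The least nonnegative residue of
\(a\) modulo \(e\) is denoted by \(a\bmod e\). Recall that \([n]\) is the
product of the \(\Phi_e\) with \(e\mid n\) and \(e\ge2\), and that
\begin{equation}\label{eq:phi}
  \Phi_e=1-\mu(e)q+O(q^2)\qquad (e\ge2).
\end{equation}

\begin{defn}
  For integers \(r\ge1\) and \(m\ge0\), define
  \[
    \Lambda_{r,m}=\frac{\lcm([r],[r+1],\dots,[r+m])}{[r]},
  \]
  where the least common multiple is monic.
\end{defn}

Thus \(\Lambda_{r,m}\) is the product of the \(\Phi_e\) such that \(e\)
divides one of \(r+1,\dots,r+m\) but does not divide \(r\).
Equivalently,
\begin{equation}\label{eq:criterion}
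  \Phi_e\mid\Lambda_{r,m}\quad\Longleftrightarrow\quad 1\le(-r)\bmod e\le m.
\end{equation}
In particular, \(\Lambda_{r,m}\) is squarefree, and it divides
\(\Lambda_{r,m'}\) whenever \(m\le m'\). The next lemma compares it with
the \(q\)-binomial coefficient
\(\qbinom{r+m}{m}=[r+m]!/([r]!\,[m]!)\). See Guo \cite{Guo} for a
related identity.

\begin{lemma}\label{lem:Lambda}
  Let \(E(r,m)\) be the set of integers \(e\) with \(2\le e\le m\),
  \(e\nmid r\), and \((r\bmod e)+(m\bmod e)<e\). Then
  \[
    \Lambda_{r,m}=\qbinom{r+m}{m}\prod_{e\in E(r,m)}\Phi_e.
  \]
\end{lemma}

\begin{proof}
  For \(e\ge2\), the multiplicity of \(\Phi_e\) in the \(q\)-binomial
  coefficient is
  \(\lfloor(r+m)/e\rfloor-\lfloor r/e\rfloor-\lfloor m/e\rfloor\). It is
  \(1\) if \((r\bmod e)+(m\bmod e)\ge e\), and \(0\) otherwise. If
  \(e>m\), this inequality is equivalent to the condition in
  \eqref{eq:criterion}. If \(e\le m\), the condition in
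  \eqref{eq:criterion} just says that \(e\nmid r\), and the inequality
  implies it. The lemma follows.
\end{proof}

\subsection{The multispecies ASEP}

Let \(\kk=(k_1,\dots,k_{N+1})\) be a sequence of positive integers with
sum \(L\), and let \(K_j=k_1+\cdots+k_j\), with \(K_0=0\). A word has
\emph{content} \(\kk\) if each letter \(i\) appears in it \(k_i\) times.
The letters \(1,\dots,N\) are the \emph{species}, and \(N+1\) is the
\emph{hole}.

\begin{defn}
  The \emph{ASEP of content \(\kk\)} is the continuous-time Markov chain
  on the words \(w=w_1\cdots w_L\) of content \(\kk\), with sites read
  modulo \(L\), in which \(w_x\) and \(w_{x+1}\) are exchanged at rate
  \(1\) if \(w_x>w_{x+1}\) and at rate \(q\) if \(w_x<w_{x+1}\). Its
  stationary distribution is denoted by \(\pi_\kk\).
\end{defn}

Each \(\pi_\kk(w)\) belongs to \(\QQ(q)\). It therefore suffices to
prove our identities for \(0<q<1\).

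\begin{defn}
  Let \(D_\kk\) be the monic least common denominator in \(\QQ[q]\) of
  the probabilities \(\pi_\kk(w)\), and let
  \(B_\kk=\prod_{j=1}^N\binom{L}{K_j}\). The \emph{reduced weight} of a
  state \(w\) is
  \[
    \Psi_\kk(w)=B_\kk D_\kk\,\pi_\kk(w).
  \]
\end{defn}

By a \emph{formula} for \(\pi_\kk\) we mean a nonzero family of
polynomials in \(\QQ[q]\), indexed by the states, that is proportional
to \(\pi_\kk\). It is \emph{compact} if these polynomials have no
nonconstant common factor, and \emph{manifestly positive} if their
coefficients are nonnegative.

\begin{lemma}\label{lem:compact}
  The compact formulas for \(\pi_\kk\) are the nonzero constant
  multiples of \(\Psi_\kk\). If some \(\Psi_\kk(w)\) has a negative
  coefficient, then no formula for \(\pi_\kk\) is both compact and
  manifestly positive.
\end{lemma}

\begin{proof}
  A formula has the form \(g\pi_\kk\), where \(g\) is the sum of its
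  members. Hence \(g\) is a polynomial and a common denominator, so the
  formula is a polynomial multiple of \(\Psi_\kk\). A common factor of
  the \(\Psi_\kk(w)\) divides their sum \(B_\kk D_\kk\), so it is
  constant by the minimality of \(D_\kk\). This proves the first
  statement. The second follows because \(B_\kk D_\kk\) has a positive
  leading coefficient, so some \(\Psi_\kk(w)\) has a positive
  coefficient.
\end{proof}

\begin{lemma}\label{lem:projection}
  For \(1\le i<j\le N\), the polynomial \(D_{(K_i,K_j-K_i,L-K_j)}\)
  divides \(D_\kk\).
\end{lemma}

\begin{proof}
  Replace the letters \(1,\dots,i\) by \(1\), the letters
  \(i+1,\dots,j\) by \(2\), and the others by \(3\). This map is weakly
  increasing, so it projects the ASEP of content \(\kk\) onto the ASEP
  of content \((K_i,K_j-K_i,L-K_j)\). Each stationary probability of the
  latter is thus a sum of values of \(\pi_\kk\).
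\end{proof}

\subsection{Multiline queues}

For \(N=1\), the distribution \(\pi_\kk\) is uniform. Martin's
construction adds one species at a time by means of the following
random procedure.

\begin{algorithm}[Pairing]\label{alg:pairing}
  Let \(A\) and \(S\) be sets of sites with \(|A|<|S|\). At the start,
  all elements of \(S\) are \emph{free}. Go through the elements
  \(x\in A\) in any chosen order. Each of them takes one free element,
  which then ceases to be free.
  \begin{enumerate}
  \item If \(x\) is itself a free element of \(S\), then \(x\) takes \(x\).
  \item Otherwise, let \(y_1,\dots,y_n\) be the free elements in the
    order in which they occur among \(x+1,x+2,\dots\). Then \(x\) takes
    \(y_j\) with probability \(q^{j-1}/[n]\).
  \end{enumerate}
  We denote by \(P(T\mid A,S)\) the probability that the set of taken
  elements is \(T\).
\end{algorithm}

Every element of \(A\cap S\) is eventually taken. Hence
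\begin{equation}\label{eq:support}
  P(T\mid A,S)=0\quad\text{unless}\quad A\cap S\subseteq T\subseteq S
  \text{ and } |T|=|A|.
\end{equation}

\begin{thm}[{\cite[Theorems~1.1 and~1.2]{Martin}}]\label{thm:martin}
  Let \(N\ge2\) and \(\kk'=(k_1,\dots,k_{N-1},k_N+k_{N+1})\). For a word
  \(w\) of content \(\kk\), let \(T_i=\{x:w_x=i\}\) and
  \(S_i=\{x:i\le w_x\le N\}\). Then
  \begin{equation}\label{eq:recursion}
    \pi_\kk(w)=\binom{L}{K_N}^{-1}\sum_{v}\pi_{\kk'}(v)
    \prod_{i=1}^{N-1}P(T_i\mid A_i,S_i),
  \end{equation}
  where the sum is over the words \(v\) of content \(\kk'\), and
  \(A_i=\{x:v_x=i\}\).
\end{thm}

\section{An upper bound for the denominator}
\label{sec:upper}

In this section we locate the poles of \(P(T\mid A,S)\) and then apply
\eqref{eq:recursion}.

\subsection{A trace formula for the pairing}

Let \(\ma\), \(\md\), and \(\mU\) be the matrices, with rows and columns
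indexed by the nonnegative integers, whose only nonzero entries are
\[
  \ma_{n,n+1}=1,\qquad \md_{n+1,n}=1-q^{n+1},\qquad \mU_{n,n}=q^n
  \qquad(n\ge0).
\]
Let \(\mI\) be the identity matrix. We have
\begin{equation}\label{eq:relations}
  \ma\mU=q\,\mU\ma,\qquad \ma\md=q\,\md\ma+(1-q)\mI,\qquad
  \ma\md-\md\ma=(1-q)\mU.
\end{equation}
For \(0<q<1\), these matrices are bounded operators on \(\ell^2\), and
\(\mU\) is of trace class. Thus every product containing \(\mU\) has a
trace, which is invariant under cyclic shifts of the factors.

Matrices of this kind underlie \cite{DJLS,PEM}, and the following lemma
is a form of the queue-length description used in \cite{Martin}. We
include a direct proof.

\begin{lemma}\label{lem:trace}
  Suppose that \(A\cap S\subseteq T\subseteq S\), \(|T|=|A|\), and
  \(r=|S|-|A|\ge1\). For each site \(y\), let
  \[
    X_y=
    \begin{cases}
      \ma & \text{if } y\in A\setminus S,\\
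      \md & \text{if } y\in T\setminus A,\\
      \mU & \text{if } y\in S\setminus T,\\
      \mI & \text{otherwise}.
    \end{cases}
  \]
  Then \(P(T\mid A,S)=(1-q^r)\tr(X_1\cdots X_L)\). In particular,
  \(P(T\mid A,S)\) does not depend on the order chosen in
  Algorithm~\ref{alg:pairing}.
\end{lemma}

\begin{proof}
  We use induction on \(|A|\). If \(A=\emptyset\), the claim is that
  \(\tr(\mU^r)=1/(1-q^r)\). Otherwise, let \(x\) be the first element of
  \(A\) to be processed. If \(x\in S\), then deleting \(x\) from \(A\),
  \(S\), and \(T\) changes neither side.

  Suppose that \(x\notin S\), so that \(X_x=\ma\). Let
  \(y_1,\dots,y_n\) be the elements of \(S\) in cyclic order after
  \(x\). For \(y\in T\), let \(X'_y\) be the matrix attached to \(y\)
  once \(y\) is deleted from \(S\) and \(T\). Thus \(X'_y=\mI\) if
  \(y\notin A\), and \(X'_y=\ma\) if \(y\in A\). By
  \eqref{eq:relations},
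  \[
    \ma X_y=
    \begin{cases}
      X_y\ma & \text{if } y\notin S,\\
      qX_y\ma & \text{if } y\in S\setminus T,\\
      qX_y\ma+(1-q)X'_y & \text{if } y\in T.
    \end{cases}
  \]
  Let \(\tau=\tr(X_1\cdots X_L)\). Moving the factor \(X_x\) once around
  the trace gives
  \[
    \tau=q^n\tau+(1-q)\sum_{j:\,y_j\in T}q^{j-1}\tau_j,
  \]
  where \(\tau_j\) is the trace attached to the sets
  \(A\setminus\{x\}\), \(S\setminus\{y_j\}\), and \(T\setminus\{y_j\}\).
  These sets satisfy the hypotheses of the lemma with the same \(r\).
  By the induction hypothesis,
  \[
    (1-q^r)\tau=\sum_{j:\,y_j\in T}\frac{q^{j-1}}{[n]}\,
    P(T\setminus\{y_j\}\mid A\setminus\{x\},S\setminus\{y_j\})
    =P(T\mid A,S).\qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:simple}
  If \(r=|S|-|A|\ge1\) and \(|A\setminus S|\le m\), then
  \(\Lambda_{r,m}\,P(T\mid A,S)\in\ZZ[q]\) for every \(T\).
\end{lemma}

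\begin{proof}
  By \eqref{eq:support}, we may assume that Lemma~\ref{lem:trace}
  applies. Let \(h_y\) be the number of factors \(\ma\) minus the number
  of factors \(\md\) among \(X_1,\dots,X_{y-1}\). For every \(n\ge0\),
  \[
    (X_1\cdots X_L)_{n,n}=\prod_{y\in T\setminus A}(1-q^{n+h_y})
    \prod_{y\in S\setminus T}q^{n+h_y}.
  \]
  This holds even if \(n+h_y<0\) for some \(y\). In that case an earlier
  factor \(\md\) is reached at index \(0\), and both sides vanish.

  Since \(|S\setminus T|=r\) and \(|T\setminus A|=|A\setminus S|\le m\),
  the right-hand side is \(\sum_{s=0}^m c_s\,q^{(r+s)n}\), where the
  \(c_s\in\ZZ[q,q^{-1}]\) do not depend on \(n\). Summing over \(n\), we
  obtain
  \[
    P(T\mid A,S)=\sum_{s=0}^m c_s\,\frac{[r]}{[r+s]}.
  \]
  Hence \(\Lambda_{r,m}P(T\mid A,S)\in\ZZ[q,q^{-1}]\). By
  Algorithm~\ref{alg:pairing}, the function \(P(T\mid A,S)\) has no pole
  at \(q=0\), which completes the proof.
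\end{proof}

\subsection{The bound for any number of species}

Define
\begin{equation}\label{eq:U}
  U_\kk=\prod_{1\le i<j\le N}\Lambda_{K_j-K_i,\ \min(k_i,L-K_j)}.
\end{equation}

\begin{prop}\label{prop:upper}
  For every state \(w\), we have \(B_\kk U_\kk\,\pi_\kk(w)\in\ZZ[q]\).
  In particular, \(D_\kk\) divides \(U_\kk\).
\end{prop}

\begin{proof}
  We use induction on \(N\), the case \(N=1\) being clear. Consider a
  nonzero term of \eqref{eq:recursion}, and fix \(1\le i\le N-1\). For
  \(h<i\), we have \(A_h\cap S_h\subseteq T_h\) by \eqref{eq:support}.
  Since \(S_i\subseteq S_h\setminus T_h\), the set \(A_h\) is disjoint
  from \(S_i\). Therefore the complement of \(S_i\), which has
  \(L-K_N+K_{i-1}\) elements, contains the pairwise disjoint sets
  \(A_1,\dots,A_{i-1}\), and \(A_i\setminus S_i\). This gives
  \begin{equation}\label{eq:displaced}
    |A_i\setminus S_i|\le\min(k_i,L-K_N).
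  \end{equation}
  Moreover, \(|S_i|-|A_i|=K_N-K_i\). By Lemma~\ref{lem:simple},
  \[
    \Lambda_{K_N-K_i,\ \min(k_i,L-K_N)}\,P(T_i\mid A_i,S_i)\in\ZZ[q].
  \]
  The product over \(i\) of these factors \(\Lambda\) is
  \(U_\kk/U_{\kk'}\), and \(B_\kk=\binom{L}{K_N}B_{\kk'}\). The
  proposition now follows from \eqref{eq:recursion}.
\end{proof}

\begin{remark}
  If the elements of \(A\cap S\) are processed first, then
  Algorithm~\ref{alg:pairing} shows that
  \([r+1]\cdots[r+m]\,P(T\mid A,S)\) has nonnegative coefficients, with
  \(r\) and \(m\) as in Lemma~\ref{lem:simple}. By \eqref{eq:displaced},
  replacing each \(\Lambda_{r,m}\) in \eqref{eq:U} by
  \([r+1]\cdots[r+m]\) therefore gives a manifestly positive formula.
  Its denominator divides \eqref{eq:martin}.
\end{remark}

\section{The least common denominator}
\label{sec:lcd}

In this section we prove that Proposition~\ref{prop:upper} is sharp for
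two species. We then use projections to find the poles for any number
of species.

\subsection{Two species}

Let
\[
  Y_1=\mI+\md,\qquad Y_2=\mU,\qquad Y_3=\mI+\ma,
\]
and write \(Y(w)=Y_{w_1}\cdots Y_{w_L}\) for a word \(w\) in the letters
\(1,2,3\). By \eqref{eq:relations},
\begin{equation}\label{eq:commutator}
  Y_3Y_1-Y_1Y_3=(1-q)Y_2.
\end{equation}
The trace solution below, and the fact that the matrix of the middle
species is a commutator, go back to \cite{DJLS}. We will need the exact
normalization.

\begin{lemma}\label{lem:two}
  Let \(k,\ell\ge0\), \(r\ge1\), and \(L=k+r+\ell\). Then
  \begin{equation}\label{eq:partition}
    \sum_w\tr Y(w)=\frac{1}{1-q^r}\binom Lk\binom L\ell,
  \end{equation}
  where the sum is over the words of content \((k,r,\ell)\). If
  \(k,\ell\ge1\), then
  \begin{equation}\label{eq:ansatz}
    \pi_{(k,r,\ell)}(w)=\binom Lk^{-1}\binom L\ell^{-1}(1-q^r)\tr Y(w).
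  \end{equation}
\end{lemma}

\begin{proof}
  Let \(T=\{x:w_x=1\}\) and \(S=\{x:w_x\le2\}\), and expand \(Y(w)\). To
  each term associate the set \(A\) consisting of the sites where
  \(\mI\) is chosen from \(Y_1\) and the sites where \(\ma\) is chosen
  from \(Y_3\). Every set \(A\) with \(A\cap S\subseteq T\) arises once.
  The term has trace zero unless it has as many factors \(\ma\) as
  \(\md\), that is, unless \(|A|=k\). By Lemma~\ref{lem:trace} and
  \eqref{eq:support},
  \[
    (1-q^r)\tr Y(w)=\sum_{|A|=k}P(T\mid A,S).
  \]
  Summing over \(T\), and then over \(A\) and \(S\), gives
  \eqref{eq:partition}. Theorem~\ref{thm:martin} gives
  \eqref{eq:ansatz}.
\end{proof}

\begin{thm}\label{thm:two}
  For positive integers \(k\), \(r\), and \(\ell\), we have
  \[
    D_{(k,r,\ell)}=\Lambda_{r,\min(k,\ell)}.
  \]
\end{thm}

\begin{proof}
  Write \(D=D_{(k,r,\ell)}\) and \(m=\min(k,\ell)\). By
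  Proposition~\ref{prop:upper}, \(D\) divides \(\Lambda_{r,m}\).

  Conversely, let \(1\le s\le m\), and let \(w'\) be a word of content
  \((k-s,r+s,\ell-s)\). Choose \(s\) of the factors \(Y_2\) in
  \(Y(w')\), and apply \eqref{eq:commutator} to each of them. This
  expresses \((1-q)^sY(w')\) as an integer linear combination of
  products \(Y(w)\), where \(w\) has content \((k,r,\ell)\). Take traces
  and sum over \(w'\). By \eqref{eq:partition} and \eqref{eq:ansatz},
  the function
  \[
    (1-q)^s\,\frac{1-q^r}{1-q^{r+s}}=(1-q)^s\,\frac{[r]}{[r+s]}
  \]
  is a linear combination of the \(\pi_{(k,r,\ell)}(w)\) with rational
  constant coefficients. It therefore becomes a polynomial when
  multiplied by \(D\). Since \([r+s]\) is coprime to \(1-q\), we find
  that \([r+s]\) divides \([r]D\). This holds for all \(0\le s\le m\), so
  \(\Lambda_{r,m}\) divides \(D\).
\end{proof}

\begin{example}\label{ex:single}
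  For \(\kk=(k,1,k)\), we have \(D_\kk=\Phi_2\Phi_3\cdots\Phi_{k+1}\),
  whereas \eqref{eq:martin} contains \([k+1]!\). The multiplicity of
  \(1+q\) drops from \(\lfloor(k+1)/2\rfloor\) to \(1\).
\end{example}

\subsection{Any number of species}

\begin{thm}\label{thm:poles}
  The polynomial \(D_\kk\) is a product of cyclotomic polynomials
  \(\Phi_e\) with \(e\ge2\). Let \(d_e\) be the multiplicity of
  \(\Phi_e\). Then \(d_e\ge1\) if and only if there are
  \(1\le i<j\le N\) such that
  \begin{equation}\label{eq:pole}
    1\le(K_i-K_j)\bmod e\le\min(K_i,L-K_j).
  \end{equation}
  Moreover, \(d_e\) is at most the number of pairs \(1\le i<j\le N\)
  such that
  \begin{equation}\label{eq:order}
    1\le(K_i-K_j)\bmod e\le\min(k_i,L-K_j).
  \end{equation}
  In particular, \(d_e\le\binom N2\).
\end{thm}

\begin{proof}
  The first statement and the bound on \(d_e\) follow from
  Proposition~\ref{prop:upper} and \eqref{eq:criterion}. Since
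  \(k_i\le K_i\), a pair satisfying \eqref{eq:order} also satisfies
  \eqref{eq:pole}, so \eqref{eq:pole} is necessary for \(d_e\ge1\).
  Conversely, by Lemma~\ref{lem:projection} and Theorem~\ref{thm:two},
  the polynomial \(\Lambda_{K_j-K_i,\,\min(K_i,L-K_j)}\) divides
  \(D_\kk\) for all \(i<j\). By \eqref{eq:criterion}, it is divisible by
  \(\Phi_e\) when \eqref{eq:pole} holds.
\end{proof}

Theorem~\ref{thm:poles} determines \(d_e\) whenever at most one pair
satisfies \eqref{eq:order}. When several pairs do, the upper bound may
be strict. For \(\kk=(1,1,1,1)\) it gives \(d_2\le2\), and Martin's
example in the introduction has \(d_2=1\).

We finish this section by checking that the constant \(B_\kk\) cannot be
reduced. The argument is the familiar one for the least likely state at
\(q=0\).

\begin{prop}\label{prop:integer}
  The reduced weights \(\Psi_\kk(w)\) lie in \(\ZZ[q]\), and their
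  greatest common divisor in \(\ZZ[q]\) is \(1\). Thus \(B_\kk D_\kk\)
  is the least common denominator of \(\pi_\kk\) over \(\ZZ[q]\).
\end{prop}

\begin{proof}
  The polynomial \(U_\kk/D_\kk\) is monic with integer coefficients, and
  its product with \(\Psi_\kk(w)\) lies in \(\ZZ[q]\) by
  Proposition~\ref{prop:upper}. Hence \(\Psi_\kk(w)\in\ZZ[q]\). By
  Lemma~\ref{lem:compact}, it remains to find a reduced weight with
  constant term \(1\). Since \(D_\kk(0)=1\), it suffices to show that
  the weakly decreasing word \(w\) has \(\pi_\kk(w)=1/B_\kk\) at \(q=0\).

  This is clear for \(N=1\). For \(N\ge2\), consider a term of
  \eqref{eq:recursion} that is nonzero at \(q=0\). The sites of species
  \(N\) in \(w\) are never taken, and they directly follow the holes. At
  \(q=0\), each element of \(A_i\) takes the first free site at or after
  it. Hence no \(A_i\) contains a site \(x\) with \(w_x\ge N\). It
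  follows successively that \(A_i\subseteq S_i\) and \(A_i=T_i\) for
  \(i=1,\dots,N-1\). So \(v\) is the weakly decreasing word of content
  \(\kk'\), for which all the factors \(P\) equal \(1\). We conclude by
  induction on \(N\).
\end{proof}

\section{Weights with negative coefficients}
\label{sec:negative}

In this section we exhibit contents for which a reduced weight has a
negative coefficient. By Lemma~\ref{lem:compact}, the ASEP with such a
content has no compact and manifestly positive formula.

\subsection{The sorted state for two species}

\begin{prop}\label{prop:sorted}
  Let \(k,r,\ell\ge1\) and \(m=\min(k,\ell)\). The reduced weight of the
  word \(1^k2^r3^\ell\) is
  \begin{equation}\label{eq:sorted}
    \Lambda_{r,m}\sum_{s=0}^m\binom ks\binom\ell s\qbinom{r+s}{s}^{-1}.
  \end{equation}
  Its constant term is \(\binom{k+\ell}{k}\), and its coefficient of
  \(q\) is
  \[
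    1-\binom{k+\ell}{k}\sum_{e\in E(r,m)}\mu(e).
  \]
\end{prop}

\begin{proof}
  By Theorem~\ref{thm:two} and \eqref{eq:ansatz}, the reduced weight is
  \[
    \Lambda_{r,m}(1-q^r)\tr(Y_3^\ell Y_1^kY_2^r)
    =\Lambda_{r,m}\sum_{s=0}^m\binom ks\binom\ell s
    (1-q^r)\tr(\ma^s\md^s\mU^r).
  \]
  By Lemma~\ref{lem:trace}, the number \((1-q^r)\tr(\ma^s\md^s\mU^r)\)
  is the probability that \(s\) consecutive elements of \(A\), followed
  by \(r+s\) consecutive elements of \(S\), take the first \(s\)
  elements of \(S\). When \(i\) elements of \(A\) remain, the next one
  must take one of the first \(i\) of the \(r+i\) free sites. The
  probability is thus \(\prod_{i=1}^s[i]/[r+i]\), which proves
  \eqref{eq:sorted}.

  Let \(C=\binom{k+\ell}{k}\) and \(\sigma=\sum_{e\in E(r,m)}\mu(e)\).
  For \(s\ge1\), we have \(\qbinom{r+s}{s}=1+q+O(q^2)\). By
  Vandermonde's identity, the sum in \eqref{eq:sorted} is
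  \(C-(C-1)q+O(q^2)\). By Lemma~\ref{lem:Lambda} and \eqref{eq:phi}, we
  have \(\Lambda_{r,m}=1+(1-\sigma)q+O(q^2)\). The product is
  \(C+(1-\sigma C)q+O(q^2)\).
\end{proof}

\begin{thm}\label{thm:28}
  The ASEP of content \((7,14,7)\) has no formula that is both compact
  and manifestly positive.
\end{thm}

\begin{proof}
  We compute \(E(14,7)\). The integers \(2\) and \(7\) divide \(14\).
  For \(e=3,4,5,6\), the sum \((14\bmod e)+(7\bmod e)\) equals
  \(3,5,6,3\), respectively. Hence \(E(14,7)=\{6\}\), and
  \[
    D_{(7,14,7)}=(1-q+q^2)\qbinom{21}{7}.
  \]
  Since \(\mu(6)=1\) and \(\binom{14}{7}=3432\),
  Proposition~\ref{prop:sorted} gives
  \[
    \Psi_{(7,14,7)}(1^72^{14}3^7)=3432-3431q+O(q^2).\qedhere
  \]
\end{proof}

The same failure occurs for every sufficiently large value of
\(\min(k,\ell)\).

\begin{cor}\label{cor:progression}
  Let \(m=\min(k,\ell)\), and suppose that \(p\) is an odd prime with
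  \(2p<m<3p\). Suppose that \(r\equiv-1\pmod p\) and that \(r\) is
  divisible by all the other primes up to \(m\). Then the coefficient of
  \(q\) in \(\Psi_{(k,r,\ell)}(1^k2^r3^\ell)\) is
  \(1-\binom{k+\ell}{k}<0\).
\end{cor}

\begin{proof}
  The only squarefree integers up to \(m\) that do not divide \(r\) are
  \(p\) and \(2p\). Both \(r\bmod p\) and \(r\bmod 2p\) equal \(p-1\),
  and both \(m\bmod p\) and \(m\bmod 2p\) equal \(m-2p\). Since
  \(p\le(p-1)+(m-2p)<2p\), we have \(p\notin E(r,m)\) and
  \(2p\in E(r,m)\). Now apply Proposition~\ref{prop:sorted} with
  \(\mu(2p)=1\).
\end{proof}

By the prime number theorem, such a prime \(p\) exists for all
sufficiently large \(m\). By the Chinese remainder theorem, the
corresponding values of \(r\) form an infinite arithmetic progression.

\subsection{The partition function for any number of species}

The sum of the reduced weights is \(B_\kk D_\kk\). If \(D_\kk\) has a
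negative coefficient, then so does some reduced weight. By
\eqref{eq:phi}, the coefficient of \(q\) in \(D_\kk\) is
\begin{equation}\label{eq:linear}
  D'_\kk(0)=-\sum_{e\ge2}\mu(e)\,d_e.
\end{equation}
Let \(M(n)=\mu(1)+\cdots+\mu(n)\) be the Mertens function.

\begin{example}
  For \(\kk=(k,1,k)\), Example~\ref{ex:single} gives
  \(D'_\kk(0)=1-M(k+1)\). Since \(M(95)=2\), we have
  \(D_{(94,1,94)}=1-q+O(q^2)\). Thus a single particle of species \(2\)
  is enough to destroy positivity.
\end{example}

We will use two facts from number theory. The number of divisors of
\(n\) is \(O(n^\epsilon)\) for every \(\epsilon>0\)
\cite[Theorem~315]{HW}, and \(M(n)>\sqrt n\) for infinitely many \(n\)
\cite{OtR}.

\begin{thm}\label{thm:all}
  Fix \(N\ge2\) and positive integers \(k_1,\dots,k_{N-2},r\). There are
  infinitely many \(k\) such that, for every \(\ell\ge k\), the content
  \[
    \kk=(k_1,\dots,k_{N-2},k,r,\ell)
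  \]
  satisfies \(D'_\kk(0)<0\). For these contents, the ASEP has no formula
  that is both compact and manifestly positive.
\end{thm}

\begin{proof}
  Let \(\ell\ge k\ge r\). Call a positive integer \emph{exceptional} if
  it divides \(r\) or one of the integers
  \[
    K_j-K_i+s\qquad(1\le i\le N-2,\ \ i<j\le N,\ \ 1\le s\le k_i).
  \]
  The number of these integers does not depend on \(k\) or \(\ell\), and
  each is at most \(K_N=k+O(1)\). By the divisor bound, the number of
  exceptional integers is \(O(k^{1/3})\), uniformly in \(\ell\).

  Suppose that \(e\) is not exceptional. Then no pair \((i,j)\) with
  \(i\le N-2\) satisfies \eqref{eq:order}. The remaining pair
  \((N-1,N)\) satisfies \eqref{eq:order} if and only if \(e\) divides
  one of \(r+1,\dots,r+k\), and in this case it also satisfies
  \eqref{eq:pole}. Since \(k\ge r\), this happens if and only if
  \(e\le k+r\). By Theorem~\ref{thm:poles}, we have \(d_e=1\) if
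  \(e\le k+r\), and \(d_e=0\) otherwise.

  If \(e\ge2\) is exceptional, then \(0\le d_e\le\binom N2\) by the same
  theorem. Therefore \eqref{eq:linear} becomes
  \[
    D'_\kk(0)=-M(k+r)+O(k^{1/3}),
  \]
  uniformly in \(\ell\). This is negative for all sufficiently large
  \(k\) with \(M(k+r)>\sqrt{k+r}\), and there are infinitely many such
  \(k\). Lemma~\ref{lem:compact} completes the proof.
\end{proof}

All our counterexamples contain repeated species. It would be
interesting to know whether the reduced weights have nonnegative
coefficients when all particles are distinct, and to find the exact
multiplicities \(d_e\) in that case.

\end{document}
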